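\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Ind}{\mathbf{1}}

\begin{document}

\title[Existence of conditional quasi-greedy bases]{Existence of conditional quasi-greedy bases in spaces without $c_0$ and in $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

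\begin{abstract}
We settle the existence problem for conditional quasi-greedy bases in two classes of Banach spaces. First, we prove that every space which has a quasi-greedy basis and contains no copy of $c_0$ has a conditional quasi-greedy basis. This covers all reflexive spaces with an unconditional basis. Second, we show that a $C^*$-algebra with a basis has a conditional quasi-greedy basis if and only if it is not subhomogeneous. We also determine which $C^*$-algebras with a basis have a quasi-greedy basis and which have an almost greedy one.
\end{abstract}

\maketitle

\section{Introduction and background}
\noindent Let $\XX$ be an infinite-dimensional Banach space over the real or complex field. By a \textit{basis} we mean a semi-normalized Schauder basis $(x_j)_{j=1}^\infty$. Its coordinate functionals, which form a bounded sequence, are denoted by $(x_j^*)_{j=1}^\infty$. For $A\subset\NN$ finite and $f\in\XX$ put
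\[
S_A(f)=\sum_{j\in A}x_j^*(f)x_j,\qquad \Ind_A=\sum_{j\in A}x_j .
\]
The basis is \textit{unconditional} if the projections $S_A$ are uniformly bounded, and \textit{conditional} otherwise.

A finite set $A$ is a \textit{greedy set} of $f$ if $|x_j^*(f)|\ge|x_k^*(f)|$ whenever $j\in A$ and $k\notin A$. Following Konyagin and Temlyakov \cite{KT}, the basis is called \textit{quasi-greedy} if there is a constant $C$ such that
\[
\Vert S_A(f)\Vert\le C\Vert f\Vert
\]
for all $f\in\XX$ and all greedy sets $A$ of $f$. Wojtaszczyk \cite{Wo} showed that this happens exactly when the thresholding greedy algorithm converges for every vector. The basis is \textit{democratic} if there is $\Delta$ with $\Vert\Ind_A\Vert\le\Delta\Vert\Ind_B\Vert$ whenever $|A|=|B|$. By \cite[Theorem 3.3]{DKKT}, the \textit{almost greedy} bases are those which are both quasi-greedy and democratic.

Unconditional bases are quasi-greedy, so it is natural to ask in which spaces quasi-greediness yields something more. For Schauder bases the corresponding question has a classical answer.

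\begin{theorem}[Pe{\l}czy\'nski and Singer \cite{PS}]\label{thm:PS}
Every infinite-dimensional Banach space with a basis has a normalized conditional basis.
\end{theorem}

The problem of deciding whether a given Banach space has a \textit{conditional quasi-greedy} basis goes back to the beginnings of the theory; see Question~A in \cite{AADK}. The first such basis appeared in \cite{KT}. Wojtaszczyk \cite{Wo} found one in $\ell_2$, and Dilworth and Mitra \cite{DM} found one in $\ell_1$. Dilworth, Kalton and Kutzarova then obtained general results in both directions.

\begin{theorem}[\cite{DKK}]\label{thm:DKK}
Let $\XX$ be a Banach space with a basis.
\begin{enumerate}
\item[(i)] If $\XX$ has a complemented subspace with a symmetric basis and finite cotype, then $\XX$ has an almost greedy basis.
\item[(ii)] If $\XX^*$ is isomorphic to an $L_1(\mu)$-space, then every quasi-greedy basis of $\XX$ is equivalent to the unit vector basis of $c_0$.
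\end{enumerate}
\end{theorem}

Part (ii) shows that the quasi-greedy analogue of Theorem~\ref{thm:PS} fails for $c_0$. The method behind part (i) was developed in \cite{AADK}, \cite{AABW} and \cite{AABB} to produce conditional almost greedy bases with further properties. These constructions start from a complemented subspace with a symmetric or subsymmetric basis. They do not apply, for instance, to Tsirelson's original space, which is reflexive and has an unconditional basis but has no democratic basic sequence.

Our first theorem needs no symmetry and no democracy.

\begin{theorem}\label{thm:A}
Suppose that $\XX$ has a quasi-greedy basis and contains no copy of $c_0$. Then $\XX$ has a conditional quasi-greedy basis. More generally, the conclusion holds if $\XX$ has a quasi-greedy basis with a subsequence none of whose further subsequences is equivalent to the unit vector basis of $c_0$.
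\end{theorem}

We next consider $C^*$-algebras, all of which contain $c_0$ if they are infinite-dimensional. Theorem~\ref{thm:DKK} deals with the commutative ones and with the algebra of compact operators on $\ell_2$. It does not decide the case of an algebra as simple as $(\bigoplus_n M_n)_{c_0}$. Our second theorem gives the complete classification. Recall that a $C^*$-algebra is \textit{subhomogeneous} if the dimensions of its irreducible representations are bounded by some integer.

\begin{theorem}\label{thm:B}
Let $\Alg$ be an infinite-dimensional $C^*$-algebra with a basis.
\begin{enumerate}
\item[(i)] If $\Alg$ is subhomogeneous, then it has no conditional quasi-greedy basis. It has a quasi-greedy basis if and only if it is isomorphic to $c_0$ as a Banach space.
\item[(ii)] If the irreducible representations of $\Alg$ have finite but unbounded dimensions, then $\Alg$ has a conditional quasi-greedy basis and has no almost greedy basis.
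\item[(iii)] If $\Alg$ has an infinite-dimensional irreducible representation, then it has a conditional quasi-greedy basis, and it has an almost greedy basis.
\end{enumerate}
\end{theorem}

Part (i) and the last assertion of (iii) are applications of Theorem~\ref{thm:DKK}; the main novelty is (ii). Since separable nuclear $C^*$-algebras have bases \cite{JNRX}, Theorem~\ref{thm:B} applies to all the infinite-dimensional ones.

We do not decide whether $c_0$ is the only space that has quasi-greedy bases but no conditional one. Remark~\ref{rem:open} describes what another such space would have to look like.

Throughout, $x^*\otimes x$ is the operator $f\mapsto x^*(f)x$, and $\lesssim$ denotes an inequality up to a multiplicative constant that does not depend on the vectors, sets or integers being varied.

\section{Proof of Theorem~\ref{thm:A}}
\noindent In this section $\YY$ is a Banach space with an unconditional basis $(e_j)_{j=1}^\infty$, and $\Ind_B$ refers to this basis. After renorming and normalizing, we assume that $\Vert e_j\Vert=1$ and that $\Vert\sum a_je_j\Vert\le\Vert\sum b_je_j\Vert$ whenever $|a_j|\le|b_j|$ for all $j$. For $v\in\YY$, $v^*\in\YY^*$ and $M\ge1$ put $\Vert v\Vert_\infty=\sup_j|e_j^*(v)|$ and
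\[
|v^*|_M=\sup\Big\{\sum_{j\in B}|v^*(e_j)|\colon B\text{ finite},\ \Vert\Ind_B\Vert\le M\Big\}.
\]

\begin{definition}
A bounded sequence $(v_n,v_n^*)_{n=1}^\infty$ in $\YY\times\YY^*$ is a \textit{flat system} if there are integers $0=N_0<N_1<\cdots$ such that
\begin{enumerate}
\item[(a)] $v_n$ and $v_n^*$ have nonnegative coefficients, are supported in the interval $I_n=\{N_{n-1}+1,\dots,N_n\}$, and satisfy $v_n^*(v_n)=1$;
\item[(b)] $\lim_n\Vert v_n\Vert_\infty=0$, and $\lim_n|v_n^*|_M=0$ for every $M\ge 1$.
\end{enumerate}
We call it \textit{complemented} if the map $\Pi=\sum_n v_n^*\otimes v_n$, defined on finitely supported vectors, is bounded.
\end{definition}

Both of our theorems rest on the following result.

\begin{proposition}\label{prop:main}
Suppose that $\YY$ has a flat system.
\begin{enumerate}
\item[(i)] If the system is complemented, and $\ZZ$ is either $\{0\}$ or a Banach space with a basis, then $\YY\oplus\ZZ$ has a conditional quasi-greedy basis.
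\item[(ii)] In any case, $\YY$ has a conditional quasi-greedy basis.
\end{enumerate}
\end{proposition}

A subsequence of a flat system is a flat system with respect to the corresponding subsequence of $(N_n)$. By unconditionality, it is complemented if the original system is. Choosing a subsequence recursively, we may therefore assume that
\begin{equation}\label{eq:sparse}
\Vert v_n\Vert_\infty\le\frac1{2N_{n-1}},\qquad |v_n^*|_{2N_{n-1}}\le 2^{-n},\qquad n\ge2 .
\end{equation}

Let $\XX=\YY\oplus\ZZ$, let $R$ be the projection of $\XX$ onto $\YY$ along $\ZZ$, and extend functionals on $\YY$ to $\XX$ by composing with $R$. Put
\[
P_n=\sum_{j\in I_n}e_j^*\otimes e_j,\qquad Q_n=P_n-v_n^*\otimes v_n .
\]
The $Q_n$ are uniformly bounded projections, and $Q_mQ_n=0$ for $m\ne n$.

The next lemma replaces the direction $v_n$ in the $n$-th block by another vector $y_n$. For block averages of a symmetric basis, this is the device used in \cite{DKK}. Here \eqref{eq:sparse} takes the place of symmetry.

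\begin{lemma}\label{lem:perturb}
Assume \eqref{eq:sparse}. Let $(y_n,y_n^*)_{n=1}^\infty$ be a bounded biorthogonal sequence in $\XX\times\XX^*$ such that $Q_my_n=0$ and $y_n^*Q_m=0$ for all $m$ and $n$, and
\begin{equation}\label{eq:expansion}
f=\sum_{n=1}^\infty\big(Q_nf+y_n^*(f)y_n\big),\qquad f\in\XX .
\end{equation}
Then the vectors
\[
x_j=e_j+v_n^*(e_j)(y_n-v_n),\qquad j\in I_n,\ n\in\NN,
\]
form a quasi-greedy basis of $\XX$, whose coordinate functionals are
\[
x_j^*=e_j^*+e_j^*(v_n)(y_n^*-v_n^*),\qquad j\in I_n,\ n\in\NN.
\]
\end{lemma}

\begin{proof}
Both sequences are bounded. For $j\in I_n$ we have
\[
x_j=Q_ne_j+v_n^*(e_j)y_n,\qquad x_j^*=e_j^*Q_n+e_j^*(v_n)y_n^*,
\]
and the hypotheses give $x_k^*(x_j)=\delta_{j,k}$. In particular $(x_j)$ is semi-normalized.

The operators $L_n=Q_n+v_n^*\otimes y_n$ are uniformly bounded, and $L_ne_j=x_j$ for $j\in I_n$. Fix $f\in\XX$ and put $c_j=x_j^*(f)$. Then
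\[
g_n:=\sum_{j\in I_n}c_je_j=Q_nf+y_n^*(f)v_n,\qquad
f_n:=\sum_{j\in I_n}c_jx_j=Q_nf+y_n^*(f)y_n .
\]
Since $g_n=Q_nf_n+y_n^*(f_n)v_n$, for every $J\subset I_n$ we get
\begin{equation}\label{eq:block}
\Big\Vert\sum_{j\in J}c_jx_j\Big\Vert\le\Vert L_n\Vert\,\Vert g_n\Vert\lesssim\Vert f_n\Vert\lesssim\Vert f\Vert .
\end{equation}
By \eqref{eq:expansion}, $f=\sum_nf_n$, so $f_n\to0$. Hence \eqref{eq:block} yields $f=\sum_jc_jx_j$, and $(x_j)$ is a basis.

We turn to greedy sums. Put $a_j=e_j^*(f)$ and $b_n=(y_n^*-v_n^*)(f)$. There is a constant $\kappa>0$ such that $\Vert f\Vert\le\kappa$ implies
\[
\Vert Rf\Vert\le1\quad\text{and}\quad\sup_n|b_n|\le1 .
\]
By homogeneity, it is enough to bound $\sum_{j\in A}c_jx_j$ uniformly when $\Vert f\Vert\le\kappa$ and $A$ is a nonempty greedy set of $f$ relative to $(x_j)$.

Let $t=\min_{j\in A}|c_j|$. If $t=0$, the sum equals $f$. Otherwise, let $m\ge0$ be the largest integer with $tN_m\le1$, and split $A$ into
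\[
A_1=A\cap[1,N_m],\qquad A_2=A\cap I_{m+1},\qquad A_3=A\cap(N_{m+1},\infty).
\]
Since $|c_j|\le t$ off $A$,
\[
\Big\Vert\sum_{j\in A_1}c_jx_j\Big\Vert\le\Big\Vert\sum_{j\le N_m}c_jx_j\Big\Vert+tN_m\sup_j\Vert x_j\Vert\lesssim1 .
\]
The sum over $A_2$ is controlled by \eqref{eq:block}.

If $j\in A\cap I_n$ with $n\ge m+2$, then $tN_{n-1}>1$, and \eqref{eq:sparse} gives
\[
|c_j-a_j|=|b_n|\,e_j^*(v_n)\le\frac1{2N_{n-1}}<\frac t2\le\frac{|c_j|}2 .
\]
Thus $t\le|c_j|\le2|a_j|\le2$ on $A_3$, and $g=\sum_{j\in A_3}c_je_j$ satisfies $\Vert g\Vert\le2$. Consequently, for $n\ge m+2$,
\[
\Vert\Ind_{A\cap I_n}\Vert\le 2/t<2N_{n-1},
\]
so that $|v_n^*(g)|\le2|v_n^*|_{2N_{n-1}}\le2^{1-n}$. We conclude that
\[
\Big\Vert\sum_{j\in A_3}c_jx_j\Big\Vert
=\Big\Vert g+\sum_{n\ge m+2}v_n^*(g)(y_n-v_n)\Big\Vert
\le2+\sup_n\Vert y_n-v_n\Vert .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
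We pass to a subsequence satisfying \eqref{eq:sparse}.

(i) The map $\Pi$ extends to a projection of $\YY$ onto the closed span $\VV$ of the block basis $(v_n)$. Let $\Pi'=\Pi R+(\mathrm{Id}-R)$, which is a projection of $\XX$ onto $\VV\oplus\ZZ$. We have $Q_n\Pi'=\Pi'Q_n=0$, and $\sum_nQ_nf=f-\Pi'f$ for all $f\in\XX$.

The space $\VV\oplus\ZZ$ has a basis. By Theorem~\ref{thm:PS}, it has a normalized conditional basis $(y_n)$. Let $y_n^*$ be its coordinate functionals composed with $\Pi'$. Lemma~\ref{lem:perturb} provides a quasi-greedy basis $(x_j)$ of $\XX$. Since
\[
y_n=\sum_{j\in I_n}e_j^*(v_n)x_j,
\]
this basis has a conditional block basis, and so it is conditional.

(ii) By (i), we may assume that $\Pi$ is unbounded. Take $\ZZ=\{0\}$, $y_n=2v_n$ and $y_n^*=v_n^*/2$. Then $Q_n+y_n^*\otimes y_n=P_n$, so Lemma~\ref{lem:perturb} applies. The resulting quasi-greedy basis is given, for $j\in I_n$, by
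\[
x_j=e_j+v_n^*(e_j)v_n,\qquad x_j^*=e_j^*-\tfrac12e_j^*(v_n)v_n^* .
\]
The numbers $e_j^*(v_n)v_n^*(e_j)$, $j\in I_n$, are nonnegative and add up to $1$. Hence $x_j^*(e_j)\ge1/2$.

Suppose that $(x_j)$ is unconditional. Let $K$ bound the norms of its multiplier operators $D_\lambda\colon x_j\mapsto\lambda_jx_j$ with $|\lambda_j|\le1$. We use the classical diagonal argument (cf.\ \cite[Proposition 1.c.8]{LT}). If $f=\sum_ja_je_j$ is finitely supported and $\varepsilon=(\varepsilon_j)$ are independent random signs, then
\[
\sum_ja_jx_j^*(e_j)x_j=\mathbb{E}\,D_\varepsilon\Big(\sum_j\varepsilon_ja_je_j\Big).
\]
The right-hand side has norm at most $K\Vert f\Vert$. Therefore
\[
\Vert f+\Pi f\Vert=\Big\Vert\sum_ja_jx_j\Big\Vert\le2K^2\Vert f\Vert,
\]
which contradicts the unboundedness of $\Pi$.
\end{proof}

It remains to see what happens when no flat system is available.

\begin{lemma}\label{lem:dichotomy}
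If $\YY$ has no flat system, then there are $M,K\ge1$ such that
\begin{equation}\label{eq:comb}
\Vert x^*\Vert\le K|x^*|_M\quad\text{for every finitely supported }x^*\in\YY^* .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:comb} fails for all $M$ and $K$. Fix integers $N\ge0$ and $n\ge2$. There are finitely supported functionals $x^*$ of norm one with $|x^*|_n$ arbitrarily small. As $|x^*(e_j)|\le|x^*|_n$ for all $j$, deleting the first $N$ coordinates of $x^*$ changes its norm by at most $N|x^*|_n$. After doing so, normalizing, and taking absolute values of the coefficients, we obtain a finitely supported $v^*\ge0$, supported beyond $N$, with
\[
\Vert v^*\Vert=1,\qquad |v^*|_n\le1/n .
\]
Choose $x\ge0$, supported in the support of $v^*$, with $\Vert x\Vert=v^*(x)=1$. The set $B=\{j\colon e_j^*(x)>1/n\}$ satisfies $\Vert\Ind_B\Vert\le n$. Let $x'$ be obtained from $x$ by deleting the coordinates in $B$. Since $\Vert x\Vert_\infty\le1$,
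\[
v^*(x')\ge1-|v^*|_n\ge1/2 .
\]
Thus $v=x'/v^*(x')$ satisfies $v^*(v)=1$, $\Vert v\Vert\le2$ and $\Vert v\Vert_\infty\le2/n$. Repeating this for $n=2,3,\dots$, each time with $N$ beyond the supports already used, produces a flat system.
\end{proof}

We will use that interleaving quasi-greedy bases of two spaces gives a quasi-greedy basis of their direct sum. Indeed, a greedy set of a vector splits into greedy sets of its two components. The new basis is conditional if one of the two bases is.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
It suffices to prove the more general statement, and we may assume that the given basis is unconditional. Let $(e_j)$ be a subsequence of it with no subsequence equivalent to the unit vector basis of $c_0$, and let $\YY$ be its closed span. Then $\XX$ is the direct sum of $\YY$ and the closed span of the remaining basis vectors. So we need only find a conditional quasi-greedy basis of $\YY$. By Proposition~\ref{prop:main} and Lemma~\ref{lem:dichotomy}, we may assume \eqref{eq:comb}.

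Consider
\[
\FF=\{B\subset\NN\colon B\text{ finite},\ \Vert\Ind_B\Vert\le M\}\subset\{0,1\}^\NN .
\]
This family is closed under taking subsets. If $D$ lies in its closure, then all finite subsets of $D$ belong to $\FF$. Were $D$ infinite, $(e_j)_{j\in D}$ would be equivalent to the unit vector basis of $c_0$. Hence $D\in\FF$, and $\FF$ is a countable compact space.

To a finitely supported $x^*$ associate the continuous function $B\mapsto x^*(\Ind_B)$ on $\FF$. Splitting $B$ according to the signs of the real or the imaginary parts of the numbers $x^*(e_j)$, we see that
\[
\frac{\Vert x^*\Vert}{4K}\le\frac{|x^*|_M}4\le\sup_{B\in\FF}|x^*(\Ind_B)|\le M\Vert x^*\Vert .
\]
So an infinite-dimensional closed subspace of $\YY^*$ embeds in $C(\FF)$. As $\FF$ is countable, every infinite-dimensional closed subspace of $C(\FF)$ contains $c_0$ (see \cite{PSe}). By a theorem of Bessaga and Pe{\l}czy\'nski, a space whose dual contains $c_0$ has a complemented copy of $\ell_1$ (see \cite[Proposition 2.e.8]{LT}). It follows that $\YY$ is isomorphic to $\YY\oplus\ell_1$. Since $\ell_1$ has a conditional quasi-greedy basis \cite{DM} (see also \cite{AADK}), so does $\YY$.
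\end{proof}

\begin{corollary}
Every reflexive Banach space with an unconditional basis, and in particular Tsirelson's original space, has a conditional quasi-greedy basis.
\end{corollary}

\begin{remark}\label{rem:open}
Suppose that $\XX$ has a quasi-greedy basis but no conditional one. The arguments above show that this basis is unconditional, that it satisfies \eqref{eq:comb}, that each of its subsequences has a further subsequence equivalent to the unit vector basis of $c_0$, and that $\XX$ has no complemented copy of $\ell_1$. We do not know whether such an $\XX$ must be isomorphic to $c_0$.
\end{remark}

\section{Proof of Theorem~\ref{thm:B}}
\noindent Fix integers $1\le d_n\le n$ in which every positive integer occurs infinitely often, and put
\[
\BB=\Big(\bigoplus_{n=1}^\infty\ell_2^{d_n}\Big)_{c_0}.
\]
Clearly $\BB$ is isomorphic to $\BB\oplus\BB$. We will deduce Theorem~\ref{thm:B} from three propositions.

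\begin{proposition}\label{prop:B}
A Banach space with a basis which contains a complemented copy of $\BB$ has a conditional quasi-greedy basis.
\end{proposition}

\begin{proposition}\label{prop:compl}
Let $\Alg$ be a separable $C^*$-algebra.
\begin{enumerate}
\item[(i)] If $\Alg$ is not subhomogeneous, it contains a complemented copy of $\BB$.
\item[(ii)] If $\Alg$ has an infinite-dimensional irreducible representation, it contains a complemented copy of $\ell_2$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:noAG}
If all irreducible representations of a $C^*$-algebra $\Alg$ are finite-dimensional, then every almost greedy basis of $\Alg$ is equivalent to the unit vector basis of $c_0$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
Take successive summands of $\BB$ whose dimensions $d$ tend to infinity. In each of them, let $v$ and $v^*$ have all their coordinates equal to $d^{-1/2}$. A set $B$ with $\Vert\Ind_B\Vert\le M$ meets each summand in at most $M^2$ points, so $|v^*|_M\le M^2d^{-1/2}$. These pairs form a flat system, and the associated map $\Pi$ has norm one. If $\XX$ is as in the statement, then $\XX$ is isomorphic to $\BB\oplus\XX$, and Proposition~\ref{prop:main}~(i) applies.
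\end{proof}

For Proposition~\ref{prop:compl} we use Kadison's transitivity theorem in the following form (see \cite[Theorem 2.7.5]{Ped}). Let $\pi$ be an irreducible representation of a $C^*$-algebra on $H$, let $T$ be a bounded operator on $H$, and let $F\subset H$ be a finite-dimensional subspace. Then there is $a$ in the algebra with $\pi(a)|_F=T|_F$ and $\Vert a\Vert\le2\Vert T\Vert$. If $T$ is self-adjoint, $a$ can be chosen self-adjoint.

\begin{lemma}\label{lem:orth}
Let $(\sigma_k)_{k=1}^\infty$ be irreducible representations of a $C^*$-algebra $\Alg$, not necessarily distinct, with $\dim\sigma_k\ge k$. Then there are representations $\pi_n\in\{\sigma_k\colon k\in\NN\}$ and positive contractions $h_n\in\Alg$ such that $h_mh_n=0$ for $m\neq n$, and
\[
K_n=\{\xi\colon\pi_n(h_n)\xi=\xi\}
\]
has dimension at least $2n$.
\end{lemma}

\begin{proof}
Let $U_k$ be the set of self-adjoint $h\in\Alg$ for which the spectrum of $\sigma_k(h)$ has at least $k$ points. This means that the operators $\sigma_k(h)^i$, $0\le i<k$, are linearly independent. So $U_k$ is open in the self-adjoint part of $\Alg$, and by transitivity it contains some element $u$.

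For any self-adjoint $h$, we have $h+s(u-h)\in U_k$ for all but finitely many real $s$. Indeed, a determinant which witnesses linear independence at $s=1$ is a nonzero polynomial in $s$. Thus $U_k$ is dense. By Baire's theorem there is $h\in\bigcap_kU_k$. Let $\Lambda_k$ consist of $k$ points of the spectrum of $\sigma_k(h)$.

Call an open set $G\subset\RR$ \textit{large} if $\sup_k|\Lambda_k\cap G|=\infty$. The set $G_0=\RR\setminus\{0\}$ is large. Given a large set $G_{n-1}$, choose $k_n$ with $|\Lambda_{k_n}\cap G_{n-1}|\ge4n$. Pick disjoint compact sets $F,F'\subset G_{n-1}$, each containing $2n$ points of $\Lambda_{k_n}$ in its interior. Since $G_{n-1}$ is the union of $G_{n-1}\setminus F$ and $G_{n-1}\setminus F'$, one of these two sets is large, say the first. Let $G_n=G_{n-1}\setminus F$, and let $O_n$ be the interior of $F$.

The sets $O_n$ are pairwise disjoint and do not contain $0$. Choose a continuous function $\phi_n\colon\RR\to[0,1]$, supported in $O_n$, which equals $1$ on a neighborhood of $\Lambda_{k_n}\cap O_n$. Put $h_n=\phi_n(h)$ and $\pi_n=\sigma_{k_n}$. Then $K_n$ contains the spectral subspace of $\pi_n(h)$ for an open set containing $2n$ points of its spectrum, so $\dim K_n\ge2n$.
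\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compl}]
(i) Take $\pi_n$, $h_n$ and $K_n$ from Lemma~\ref{lem:orth}, and let $(u_i)$ be dense in $\Alg$. Pick a unit vector $\xi_n\in K_n$. Since $\dim K_n\ge2n$, there are orthonormal vectors $\eta_{n,j}\in K_n$, $1\le j\le d_n$, orthogonal to $\pi_n(u_i)\xi_n$ for all $i\le n$. The formula
\[
Sa=\Big(\big(\langle\pi_n(a)\xi_n,\eta_{n,j}\rangle\big)_{j=1}^{d_n}\Big)_{n=1}^\infty
\]
defines a contraction from $\Alg$ into $(\bigoplus_n\ell_2^{d_n})_{\ell_\infty}$. Each $Su_i$ is finitely supported, so $S$ maps $\Alg$ into $\BB$.

Let $H_n$ be the space of $\pi_n$. The algebra $M_{d_n}(\Alg)$ acts irreducibly on $H_n^{d_n}$. Apply transitivity to the partial isometry which, for each $j$, sends $\xi_n$ placed in the $j$-th coordinate to $\eta_{n,j}$ placed in the first coordinate. The first row of the resulting matrix consists of elements $b_{n,j}\in\Alg$ with
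\[
\pi_n(b_{n,j})\xi_n=\eta_{n,j},\qquad\Big\Vert\sum_jc_jb_{n,j}\Big\Vert\le2\Big(\sum_j|c_j|^2\Big)^{1/2}
\]
for all scalars $c_j$. For finitely supported $c=(c_{n,j})\in\BB$ put
\[
Jc=\sum_nz_n,\qquad z_n=h_n\Big(\sum_jc_{n,j}b_{n,j}\Big)h_n .
\]
As $z_m^*z_n=z_mz_n^*=0$ for $m\ne n$, we have $\Vert Jc\Vert=\max_n\Vert z_n\Vert\le2\Vert c\Vert$. So $J$ extends to $\BB$. For $m\neq n$,
\[
\pi_m(h_n)\xi_m=\pi_m(h_nh_m)\xi_m=0,
\]
while $\pi_m(h_m)$ fixes $\xi_m$ and every $\eta_{m,j}$. Hence $\pi_m(Jc)\xi_m=\sum_jc_{m,j}\eta_{m,j}$, and $SJ$ is the identity of $\BB$.

(ii) Let $\pi$ be an infinite-dimensional irreducible representation, and apply Lemma~\ref{lem:orth} with $\sigma_k=\pi$ for all $k$. The spaces $K_n$ are mutually orthogonal. Choose unit vectors $\eta_n\in K_n$, a unit vector $\xi$, and elements $b_n\in\Alg$ with $\Vert b_n\Vert\le2$ and $\pi(b_n)\xi=\eta_n$. Then
\[
\Big\Vert\sum_nc_nh_nb_n\Big\Vert^2=\Big\Vert\sum_n|c_n|^2b_n^*h_n^2b_n\Big\Vert\le4\sum_n|c_n|^2 .
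\]
So $c\mapsto\sum_nc_nh_nb_n$ is bounded from $\ell_2$ into $\Alg$. It is a right inverse of the contraction $a\mapsto(\langle\pi(a)\xi,\eta_n\rangle)_{n=1}^\infty$.
\end{proof}

The negative statements depend on a well-known estimate, which goes back to \cite{Wo} and \cite{DKKT}. From now on, $\Ind_B$ refers to the quasi-greedy basis under consideration.

\begin{lemma}\label{lem:trunc}
If $(x_j)$ is a quasi-greedy basis, there is a constant $C$ such that
\[
t\,\Big\Vert\sum_{j\in B}\beta_jx_j\Big\Vert\le C\Vert f\Vert
\]
whenever $t>0$, and $|x_j^*(f)|\ge t$ and $|\beta_j|\le1$ for all $j\in B$. In particular, if $\sup_B\Vert\Ind_B\Vert<\infty$, then $(x_j)$ is equivalent to the unit vector basis of $c_0$.
\end{lemma}

\begin{proof}
We argue with the monotone multipliers of Albiac and Ansorena \cite{AA}. Let $c_j=x_j^*(f)$ and $G=\{j\colon|c_j|\ge t\}$. List $G$ so that $|c_j|$ is nonincreasing. The multipliers $t/|c_j|$ are then nondecreasing and lie in $[0,1]$. Hence $g=\sum_{j\in G}(t/|c_j|)c_jx_j$ is a convex combination of vectors $S_G(f)-S_A(f)$, where $A\subset G$ is a greedy set of $f$. So $\Vert g\Vert\lesssim\Vert f\Vert$.

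Every subset of $G$ is a greedy set of $g$. By convexity, multiplying the coefficients of $g$ by scalars in $[0,1]$, and hence by scalars of modulus at most one, increases the norm by at most a constant factor. This gives the estimate. For the last assertion take $f=\Ind_B$ and $t=1$.
\end{proof}

We also need three facts about a $C^*$-algebra $\Alg$.
\begin{enumerate}
\item[(C1)] $\Alg^*$ has cotype $2$ \cite{TJ}.
\item[(C2)] $\Alg$ has Pe{\l}czy\'nski's property (V) \cite{Pf}. That is, if a bounded set $W\subset\Alg^*$ is not relatively weakly compact, then there is a weakly unconditionally Cauchy series $\sum_kz_k$ in $\Alg$ such that $\sup_{x^*\in W}|x^*(z_k)|$ does not tend to zero.
\item[(C3)] If all irreducible representations of $\Alg$ are finite-dimensional, then $\Alg$ has the Dunford--Pettis property \cite{Ha}, \cite{CI}. That is, $x_j^*(x_j)\to0$ for all weakly null sequences $(x_j)$ in $\Alg$ and $(x_j^*)$ in $\Alg^*$.
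\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:noAG}]
Let $(x_j)$ be an almost greedy basis of $\Alg$. We first show that it is weakly null. Otherwise, some functional has a nonzero limit along a subsequence of $(x_j)$, and democracy gives $|B|\lesssim\Vert\Ind_B\Vert$ for all finite $B$. By Lemma~\ref{lem:trunc}, the $k$-th largest coefficient in modulus of any $f$ is then $\lesssim\Vert f\Vert/k$. Hence, for all choices of signs,
\[
\Big\Vert\sum_{j=1}^m\varepsilon_jx_j^*\Big\Vert\lesssim\log(2m).
\]
This contradicts (C1), by which the average of these norms is at least a constant multiple of $\sqrt m$.

Since $x_j^*(x_j)=1$, (C3) shows that $(x_j^*)$ is not weakly null. It is weak$^*$ null, so it is not relatively weakly compact. By (C2), there are a weakly unconditionally Cauchy series $\sum_kz_k$, a number $\delta>0$, and indices $j_k$ with $|x_{j_k}^*(z_k)|\ge\delta$. As $(z_k)$ is weakly null, we may assume that the $j_k$ are distinct.

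The vectors $f=\sum_{k=1}^m\varepsilon_kz_k$ are bounded uniformly in $m$ and in the signs. If the signs are random, then for each $k\le m$ we have $|x_{j_k}^*(f)|\ge\delta$ with probability at least $1/2$, because $\max\{|a+b|,|a-b|\}\ge|b|$. So, for some choice of signs, $f$ has at least $m/2$ coefficients of modulus at least $\delta$. By Lemma~\ref{lem:trunc}, there are sets $B$ of every cardinality for which $\Vert\Ind_B\Vert$ is bounded by a fixed constant. Democracy gives $\sup_B\Vert\Ind_B\Vert<\infty$, and Lemma~\ref{lem:trunc} finishes the proof.
\end{proof}

Since we need Theorem~\ref{thm:DKK}~(ii) for complex scalars, we include a proof that works over both fields. The result, and the idea of deriving it from Grothendieck's theorem, come from \cite[Theorem 8.5]{DKK}.

\begin{proof}[Proof of Theorem~\ref{thm:DKK}~(ii)]
Let $(x_j)$ be a quasi-greedy basis of $\XX$. For $A$ finite, let $\theta(A)$ be the norm of the map $\beta\mapsto\sum_{j\in A}\beta_jx_j$ from $\ell_2(A)$ into $\XX$. By Grothendieck's theorem \cite{LP}, the $1$-summing norm of an operator from $\XX^*$ into a Hilbert space is at most a fixed multiple of its norm. Applying this to the adjoint map and to the vectors $\nu_jx_j^*$, we get
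\begin{equation}\label{eq:GT}
\sum_{j\in A}\nu_j\lesssim\theta(A)\sup_{\Vert f\Vert\le1}\sum_{j\in A}\nu_j|x_j^*(f)|,\qquad\nu_j\ge0 .
\end{equation}

Suppose that $\Vert\Ind_B\Vert\lesssim|B|^a$ for all finite $B$, where $0<a\le1$. Split the nonincreasing rearrangement of $(|\beta_j|)$ into blocks of lengths $2^k$. If $\Vert\beta\Vert_2\le1$, the entries of the $k$-th block are at most $2^{-k/2}$, so Lemma~\ref{lem:trunc} yields
\begin{equation}\label{eq:theta}
\theta(A)\lesssim\sum_{1\le 2^k\le|A|}2^{k(a-1/2)} .
\end{equation}

Assume that $a>1/2$, and let $|A|=m$. By \eqref{eq:GT} with $\nu_j=1$, some $f$ of norm at most one satisfies $m^{3/2-a}\lesssim\sum_{j\in A}|x_j^*(f)|$. Hence there are $t>0$ and $B\subset A$ such that $|x_j^*(f)|\ge t$ on $B$ and $m^{3/2-a}\lesssim t|B|\log(2m)$. By Lemma~\ref{lem:trunc},
\[
\Vert\Ind_B\Vert\lesssim\frac1t\lesssim|B|\,m^{a-4/3}\le\sum_{r=m-|B|+1}^mr^{a-4/3}.
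\]
Removing $B$ from $A$ and repeating, we obtain
\[
\Vert\Ind_A\Vert\lesssim\sum_{r=1}^mr^{a-4/3}\lesssim m^{a-1/3}.
\]
Starting from the trivial exponent $a=1$, we reach $a=2/3$ and then $a=1/3$. By \eqref{eq:theta}, $\theta$ is bounded.

Now fix $A$, take $x^*$ of norm one with $x^*(\Ind_A)=\Vert\Ind_A\Vert$, and put $\nu_j=|x^*(x_j)|$. By \eqref{eq:GT}, there is $f$ of norm at most one with
\[
\sum_{j\in A}\nu_j|x_j^*(f)|\ge2c\sum_{j\in A}\nu_j,
\]
where $c>0$ does not depend on $A$. Let $B=\{j\in A\colon|x_j^*(f)|\ge c\}$. Since the functionals $x_j^*$ are bounded, Lemma~\ref{lem:trunc} gives
\[
\Vert\Ind_A\Vert\le\sum_{j\in A}\nu_j\lesssim\sum_{j\in B}\nu_j\le\sup_{|\beta_j|\le1}\Big\Vert\sum_{j\in B}\beta_jx_j\Big\Vert\le\frac Cc .
\]
So $(x_j)$ is equivalent to the unit vector basis of $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $\Alg$ is subhomogeneous, then $\Alg^{**}$ is a finite direct sum of matrix algebras over commutative von Neumann algebras. Its predual $\Alg^*$ is therefore isomorphic to an $L_1(\mu)$-space, and (i) follows from Theorem~\ref{thm:DKK}~(ii).

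In cases (ii) and (iii), Propositions~\ref{prop:compl}~(i) and~\ref{prop:B} give a conditional quasi-greedy basis. In particular, $\Alg$ is not isomorphic to $c_0$. In case (ii), Proposition~\ref{prop:noAG} then rules out an almost greedy basis. In case (iii), Proposition~\ref{prop:compl}~(ii) and Theorem~\ref{thm:DKK}~(i) provide one (see \cite{AADK} for a treatment of this construction over both scalar fields).
\end{proof}

\begin{corollary}
Let $\Alg$ be an infinite-dimensional $C^*$-algebra with a basis, not isomorphic to $c_0$ as a Banach space. Then $\Alg$ has a quasi-greedy basis if and only if it is not subhomogeneous. It has an almost greedy basis if and only if it has an infinite-dimensional irreducible representation.
\end{corollary}

\begin{remark}
The algebra $C[0,1]$ has no quasi-greedy basis, and neither does $C[0,1]\oplus M_1\oplus\dots\oplus M_n$ for any $n$. In contrast, $C[0,1]\oplus(\bigoplus_nM_n)_{c_0}$ has quasi-greedy bases, none of which is democratic.
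\end{remark}

\begin{thebibliography}{99}

\bibitem{AA} F. Albiac and J. L. Ansorena, \textit{Characterization of $1$-almost greedy bases}, Rev. Mat. Complut. \textbf{30} (2017), 13--24.

\bibitem{AABW} F. Albiac, J. L. Ansorena, G. Bello, and P. Wojtaszczyk, \textit{Existence of almost greedy bases in mixed-norm sequence and matrix spaces, including Besov spaces}, arXiv:2208.10203.

\bibitem{AABB} F. Albiac, J. L. Ansorena, M. Berasategui, and P. M. Bern\'a, \textit{Isometric renormings for greedy bases in Banach spaces, with applications to the Haar system in $L_p[0,1]$, $1<p<\infty$}, arXiv:2603.21733.

\bibitem{AADK} F. Albiac, J. L. Ansorena, S. J. Dilworth, and D. Kutzarova, \textit{Building highly conditional almost greedy and quasi-greedy bases in Banach spaces}, J. Funct. Anal. \textbf{276} (2019), 1893--1924.

\bibitem{CI} C.-H. Chu and B. Iochum, \textit{The Dunford--Pettis property in $C^*$-algebras}, Studia Math. \textbf{97} (1990), 59--64.

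\bibitem{DKK} S. J. Dilworth, N. J. Kalton, and D. Kutzarova, \textit{On the existence of almost greedy bases in Banach spaces}, Studia Math. \textbf{159} (2003), 67--101.

\bibitem{DKKT} S. J. Dilworth, N. J. Kalton, D. Kutzarova, and V. N. Temlyakov, \textit{The thresholding greedy algorithm, greedy bases, and duality}, Constr. Approx. \textbf{19} (2003), 575--597.

\bibitem{DM} S. J. Dilworth and D. Mitra, \textit{A conditional quasi-greedy basis of $l_1$}, Studia Math. \textbf{144} (2001), 95--100.

\bibitem{Ha} M. Hamana, \textit{On linear topological properties of some $C^*$-algebras}, T\^ohoku Math. J. \textbf{29} (1977), 157--163.

\bibitem{JNRX} M. Junge, N. J. Nielsen, Z.-J. Ruan, and Q. Xu, \textit{$\mathcal{COL}_p$ spaces---the local structure of non-commutative $L_p$ spaces}, Adv. Math. \textbf{187} (2004), 257--319.

\bibitem{KT} S. V. Konyagin and V. N. Temlyakov, \textit{A remark on greedy approximation in Banach spaces}, East J. Approx. \textbf{5} (1999), 365--379.

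\bibitem{LP} J. Lindenstrauss and A. Pe{\l}czy\'nski, \textit{Absolutely summing operators in $\mathcal{L}_p$-spaces and their applications}, Studia Math. \textbf{29} (1968), 275--326.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \textit{Classical Banach spaces I. Sequence spaces}, Springer-Verlag, Berlin, 1977.

\bibitem{Ped} G. K. Pedersen, \textit{$C^*$-algebras and their automorphism groups}, Academic Press, London, 1979.

\bibitem{PSe} A. Pe{\l}czy\'nski and Z. Semadeni, \textit{Spaces of continuous functions (III)}, Studia Math. \textbf{18} (1959), 211--222.

\bibitem{PS} A. Pe{\l}czy\'nski and I. Singer, \textit{On non-equivalent bases and conditional bases in Banach spaces}, Studia Math. \textbf{25} (1964), 5--25.

\bibitem{Pf} H. Pfitzner, \textit{Weak compactness in the dual of a $C^*$-algebra is determined commutatively}, Math. Ann. \textbf{298} (1994), 349--371.

\bibitem{TJ} N. Tomczak-Jaegermann, \textit{The moduli of smoothness and convexity and the Rademacher averages of trace classes $S_p$ $(1\le p<\infty)$}, Studia Math. \textbf{50} (1974), 163--182.

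\bibitem{Wo} P. Wojtaszczyk, \textit{Greedy algorithm for general biorthogonal systems}, J. Approx. Theory \textbf{107} (2000), 293--314.

\end{thebibliography}

\end{document}
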